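\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{\begin{trivlist}
\item[\hskip\labelsep{\it Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsd}{\boldsymbol{d}}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pdiv}{{\rm div}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\title{Shortest possible rows for $(t,s)$-sequences from global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
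\maketitle

\begin{abstract}
Hofer and Niederreiter used a global function field of genus $g$ and places of degrees $e_1,\ldots,e_s$ to obtain finite-row generating matrices of a $(t_0,s)$-sequence, where $t_0=g+\sum_{i=1}^s(e_i-1)$. Their bound on the row lengths exceeds the theoretical minimum by an amount depending on $g$ and the $e_i$. We remove this excess for every function field and every choice of places: the $d$th row of the $i$th matrix can be given length exactly $s(d-1)+i$, with quality parameter $t=t_0+O(\log(t_0+2))$. Any other minimal pattern of row lengths can be prescribed instead. Thus shortest possible rows and an asymptotically optimal quality parameter are compatible in every prime-power base. Two examples show that the additive correction cannot be omitted in general.
\end{abstract}

\section{Introduction and basic definitions}\label{sec1}

Quasi-Monte Carlo integration needs evenly distributed sequences in $[0,1]^s$, and the theory of $(t,s)$-sequences~\cite{N87} is a standard source of them. Such sequences have star discrepancy $O(N^{-1}(\log N)^s)$, and the known bounds on the implied constant improve as the quality parameter $t$ decreases; see~\cite{DP}. The defining property is that, for $m>t$, each block of points with indices $lq^m\le n<(l+1)q^m$, truncated to $m$ digits in base $q$, has exactly $q^t$ points in every $q$-adic box
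$$\prod_{i=1}^s[a_iq^{-d_i},(a_i+1)q^{-d_i})\subseteq[0,1)^s$$
of volume $q^{t-m}$. For $\bse=(e_1,\ldots,e_s)\in\NN^s$, the $(u,\bse,s)$-sequences of Tezuka~\cite{Te}, in the revised form of~\cite{HN}, are defined by asking for the fair share of points in all such boxes of volume at least $q^{u-m}$ with $e_i\mid d_i$ for all $i$.

All sequences in this paper are \emph{digital}. Thus $q$ is a prime power, and the digits of the $i$th coordinate of the $n$th point arise by applying a \emph{generating matrix} $C^{(i)}\in\FF_q^{\NN\times\NN}$ to the digit vector of $n$. We number rows and columns from $1$. The \emph{length} of a row is the position of its last nonzero entry, so it measures how many digits of $n$ are needed to compute one output digit. The matrices are \emph{finite-row} if all lengths are finite.

We call $\bsd=(d_1,\ldots,d_s)\in\NN_0^s$ a \emph{shape} and put $|\bsd|=d_1+\cdots+d_s$. The \emph{rows of shape $\bsd$} are the first $d_i$ rows of $C^{(i)}$ for $1\le i\le s$. We say that $\bsd$ is \emph{$m$-independent} if these rows, cut off after $m$ columns, are linearly independent. By \cite[Proposition~3]{HN}, the matrices generate a $(u,\bse,s)$-sequence if and only if
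\begin{equation}\label{crit}
\bsd\mbox{ is $m$-independent whenever }|\bsd|\le m-u\mbox{ and }e_i\mid d_i\mbox{ for all }i.
\end{equation}
The case $\bse=(1,\ldots,1)$ is that of $(u,s)$-sequences. Rounding each $d_i$ up to a multiple of $e_i$ shows that a $(u,\bse,s)$-sequence is a $(t,s)$-sequence with $t=u+\sum_i(e_i-1)$.

Let $F$ be a global function field of genus $g$ with full constant field $\FF_q$, let $P_1,\ldots,P_s$ be distinct places of degrees $e_1,\ldots,e_s$, and put
$$t_0=g+\sum_{i=1}^s(e_i-1).$$
If $F$ has a further place $P_\infty$ of degree $1$, then $t_0$ is the quality parameter of the Niederreiter--Xing sequences~\cite{NX,XN}. Under this hypothesis Hofer and Niederreiter \cite[Theorems 1 and~2]{HN} constructed a $(g,\bse,s)$-sequence in which the $d$th row of $C^{(i)}$ has length at most
\begin{equation}\label{HNbound}
g+sv\left\lfloor\frac{d-1}{v}\right\rfloor+iv,\qquad v={\rm lcm}(e_1,\ldots,e_s).
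\end{equation}
The shortest possible lengths, in the sense of Hofer and Larcher~\cite{HL}, are $s(d-1)+i$. For $d=1$ and $i=s$ the bound~\eqref{HNbound} exceeds this value by at least $t_0$, and for fixed $q$ the number $t_0$ grows at least linearly in $s$.

Our main result, Theorem~\ref{main}, states that for all $F$ and $P_1,\ldots,P_s$ there is a digital $(g+\Delta,\bse,s)$-sequence, hence a $(t_0+\Delta,s)$-sequence, with row lengths exactly $s(d-1)+i$, where
\begin{equation}\label{Deltasize}
\Delta\le 2\log_q(t_0+1)+\log_q\log(t_0+3)+O(1)
\end{equation}
with an absolute implied constant. No place $P_\infty$ is required. The idea is to let the pole divisor grow along a suitably chosen path in a ray class group, in place of the multiples of $P_\infty$.

Section~\ref{sec2} describes all minimal patterns of row lengths. Section~\ref{sec3} turns certain chains of divisors into generating matrices with a prescribed pattern. In Section~\ref{sec4} we prove that such chains always exist and deduce the main theorem. Section~\ref{sec5} asks whether $\Delta$ can be replaced by $0$. This is possible if enough spare coordinates are available, but not in general.

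\section{Minimal patterns of row lengths}\label{sec2}

\begin{defi}\label{pattern}{\rm
A \emph{pattern} is a bijection $\sigma:\{1,\ldots,s\}\times\NN\to\NN$ that is increasing in the second variable. The \emph{cyclic pattern} is $\sigma(i,d)=s(d-1)+i$. Generating matrices \emph{have pattern $\sigma$} if the $d$th row of $C^{(i)}$ has length $\sigma(i,d)$ for all $i$ and $d$. We write $\bsd_\sigma(m)$ for the shape whose $i$th entry is the number of $d$ with $\sigma(i,d)\le m$.}
\end{defi}

Note that $|\bsd_\sigma(m)|=m$. The following dimension count extends an observation in~\cite{HL}.

\begin{prop}\label{minimal}
Let finite-row matrices generate a $(u,\bse,s)$-sequence, and let $L(i,d)$ be the greatest length among the first $d$ rows of $C^{(i)}$. Then $\max_iL(i,d)\ge sd$ for every $d$, and there is a pattern $\sigma$ with $\sigma\le L$.
\end{prop}

\begin{proof}
By~\eqref{crit}, all rows of all the matrices are linearly independent. So at most $m$ pairs $(i,d)$ satisfy $L(i,d)\le m$, which gives the first claim. List the pairs by increasing $L$, breaking ties by $d$ and then by $i$, and let $\sigma(i,d)$ be the position of $(i,d)$ in the list.
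\end{proof}

Two patterns with $\sigma\le\sigma'$ are equal, since both are bijections. Hence for matrices with a pattern no bound $L(i,d)$ can be lowered without raising another. The same count shows that row lengths at most $\sigma$ are automatically equal to $\sigma$. In that case the rows, arranged in the order $\sigma$, form a nonsingular lower triangular matrix, and $\bsd_\sigma(m)$ is $m$-independent for every $m$.

\begin{remark}{\rm
For $s\le q$ there are $(0,s)$-sequences with the cyclic pattern; see Hofer and Larcher~\cite{HL} and Hofer~\cite{Ho1}. For arbitrary $s$, Hofer~\cite{Ho2} and Hofer and Pirsic~\cite{HP} worked in the rational function field. There one obtains $\max_iL(i,d)=sd$ for $v\mid d$, but $t$ has order at least $s\log s$ for fixed $q$. The construction in~\cite{HN} reaches $t=O(s)$ with the lengths~\eqref{HNbound}. We know of no earlier construction that has a pattern in the sense of Definition~\ref{pattern} when $s>q$.}
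\end{remark}

\section{A construction from chains of divisors}\label{sec3}

We use the notation of~\cite{St}: $\nu_P$ is the valuation at a place $P$, $\pdiv(f)$ is the divisor of $f\in F^*$, and $\cL(D)$ is the Riemann--Roch space of a divisor $D$, of dimension $\ell(D)$. The Riemann--Roch Theorem says that $\ell(D)=\deg(D)+1-g+\ell(W-D)$ for a canonical divisor $W$. The last term vanishes if $\deg(D)\ge 2g-1$.

Put $S=\{P_1,\ldots,P_s\}$. For each $i$ fix a local parameter $z_i$ at $P_i$ and a basis of $\FF_{q^{e_i}}$ over $\FF_q$. An element $y\in F$ without poles in $S$ has a local expansion $\sum_{a\ge0}\beta_az_i^a$ with $\beta_a\in\FF_{q^{e_i}}$. Listing the coordinates of $\beta_0,\beta_1,\ldots$ in turn defines $\FF_q$-linear forms $\phi_{i,1}(y),\phi_{i,2}(y),\ldots$. For a shape $\bsd$ let $\Phi_{\bsd}(y)\in\FF_q^{|\bsd|}$ consist of the $\phi_{i,j}(y)$ with $j\le d_i$.

\begin{defi}{\rm
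Let $k\ge1$ and $c\ge0$ be integers. A \emph{$(k,c)$-chain} for a pattern $\sigma$ is a sequence of divisors $G_0\le G_1\le\cdots$ with supports disjoint from $S$ such that, for all $j\ge0$,
$$\deg(G_j)=jk+g-1-c\quad\mbox{and}\quad\Phi_{\bsd_\sigma(jk)}\mbox{ is injective on }\cL(G_j).$$}
\end{defi}

Given such a chain, let $\Phi(y)\in\FF_q^{\NN}$ be the column with entry $\phi_{i,d}(y)$ in position $\sigma(i,d)$, and put $U_j=\Phi(\cL(G_j))$. Then $U_0\subseteq U_1\subseteq\cdots$. Call the position of the first nonzero entry of a column its \emph{pivot}. For each $r\ge1$ we choose a column $\bsv_r$ with pivot $r$ as follows. If some $U_j$ contains a column with pivot $r$, take $\bsv_r$ from the first such $U_j$. Otherwise take the $r$th unit vector. Finally, let the $d$th row of $C^{(i)}$ be row number $\sigma(i,d)$ of the matrix $(\bsv_1,\bsv_2,\ldots)$.

\begin{theorem}\label{chain}
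The matrices obtained from a $(k,c)$-chain for $\sigma$ have pattern $\sigma$ and generate a $(u,\bse,s)$-sequence with $u=g+k+c-1$. Moreover, if $\Phi_{\bsd}$ is surjective on $\cL(G_j)$, then $\bsd$ is $m$-independent for all $m\ge jk$.
\end{theorem}

\begin{proof}
The matrix $(\bsv_1,\bsv_2,\ldots)$ is lower triangular with nonzero diagonal, so its $r$th row has length $r$.

By the injectivity condition, a nonzero column in $U_j$ has a pivot $r\le jk$, and then $\bsv_r\in U_j$. Subtracting a multiple of $\bsv_r$ gives zero or a column in $U_j$ with a larger pivot. Repeating this, we find that $U_j$ lies in the span of $\bsv_1,\ldots,\bsv_{jk}$. The last assertion follows.

Now let $|\bsd|\le m-u$ and $e_i\mid d_i$ for all $i$. Put $j=\lfloor m/k\rfloor$ and $D=\sum_i(d_i/e_i)P_i$. The kernel of $\Phi_{\bsd}$ on $\cL(G_j)$ is $\cL(G_j-D)$, and
$$\deg(G_j-D)\ge(m-k+1)+g-1-c-(m-u)=2g-1.$$
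Hence $\ell(G_j)-\ell(G_j-D)=|\bsd|$. So $\Phi_{\bsd}$ is surjective on $\cL(G_j)$, and~\eqref{crit} holds.
\end{proof}

\begin{example}\label{periodic}{\rm
Let $P_\infty,P_1,\ldots,P_s$ be distinct rational places such that $P_1+\cdots+P_s-sP_\infty$ is principal. Let $G$ be a divisor with $\deg(G)=g-1$ and $\ell(G)=0$; one exists if $q\ge4$ and $g\ge2$ by~\cite{BL}. We may assume that its support avoids $S$. Then $\ell(G+jP_\infty)=j$ for $j\ge0$, and evaluation at $P_1,\ldots,P_s$ is bijective on $\cL(G+sP_\infty)$. The rows of an invertible matrix can be ordered so that all leading principal minors are nonzero. After renumbering the $P_i$ we therefore have
$$\ell(G+jP_\infty-P_1-\cdots-P_j)=0\qquad\mbox{for }0\le j\le s.$$
Adding multiples of the principal divisor shows that $G_j=G+jP_\infty$ is a $(1,0)$-chain for the cyclic pattern. Thus $t=g$ in this case.}
\end{example}

\begin{remark}{\rm
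Forming columns from local expansions at the $P_i$ is the method of~\cite{HN}. There the first $m$ columns come, for large $m$, from a basis of $\cL((m+g-1)P_\infty)$. No choice of such bases can remove $g$ from~\eqref{HNbound} in general. Indeed, let all $P_i$ be rational, put $D=P_1+\cdots+P_s$, and suppose that the class of $sP_\infty-D$ generates the group of divisor classes of degree $0$. Then $(sd+2g-2)P_\infty-dD$ is canonical for infinitely many $d$. For large such $d$, the rows of shape $(d,\ldots,d)$ have rank $sd-1$ in the first $sd+g-1$ columns, so one of them has length at least $sd+g$.}
\end{remark}

\section{Shortest rows for every global function field}\label{sec4}

Throughout this section, $k$ is the least integer with
\begin{equation}\label{param}
k\ge2,\quad q^{k/2}\ge16(t_0+1),\qquad\mbox{and}\qquad c=\lceil\log_q(18k)\rceil,\quad\Delta=k+c-1.
\end{equation}
This $\Delta$ satisfies~\eqref{Deltasize}. Let $N_j=\sum_{\deg(Q)\mid j}\deg(Q)$, where $Q$ runs through the places of $F$. The Hasse--Weil bound reads $|N_j-q^j-1|\le2gq^{j/2}$.

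We first show that most divisor classes of the right degree can serve as a single member of a chain. Then we show that good classes can be linked together.

\begin{prop}\label{mean}
For every $n\in\ZZ$, the mean of $q^{\ell(D)}$ over the divisor classes of degree $n$ is at most $1+3kq^{n+1-g}$ and at most $q^{n+1-g}+3k$.
\end{prop}

\begin{proof}
Let $h$ be the class number and $A_n$ the number of divisors $D\ge0$ of degree $n$. The mean equals $1+(q-1)A_n/h$. With $\delta_j=N_jq^{-j}-1$, the zeta function of $F$ gives
$$\sum_{n\ge0}A_nq^{-n}z^n=\exp\Big(\sum_{j\ge1}\frac{1+\delta_j}{j}z^j\Big)=\frac1{1-z}\exp\Big(\sum_{j\ge1}\frac{\delta_j}{j}z^j\Big);$$
see \cite[Section~5.1]{St} for both facts. As $\sum_j|\delta_j|<\infty$, the numbers $A_nq^{-n}$ tend to $\exp(\sum_j\delta_j/j)$. By Riemann--Roch this limit is $hq^{1-g}/(q-1)$.

Put $\delta_j^{\pm}=\max(\pm\delta_j,0)$. Since $1+\delta_j\ge0$, replacing each $\delta_j$ by $\delta_j^+$ does not decrease any coefficient of the series. Hence $A_nq^{-n}\le\exp(\sum_j\delta_j^+/j)$, that is,
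$$\frac{(q-1)A_n}{h}\le q^{n+1-g}\exp\Big(\sum_{j\ge1}\frac{\delta_j^-}{j}\Big).$$
We have $\delta_j^-\le\min(1,2gq^{-j/2})$ and $2gq^{-k/2}\le1/8$. Since $k\ge2$,
$$\sum_{j\ge1}\frac{\delta_j^-}{j}\le\sum_{j=1}^k\frac1j+\frac1{8(k+1)(\sqrt q-1)}\le\log k+0.81+0.11<\log(3k).$$
This proves the first bound. The second follows by applying the first to $W-D$, because $q^{\ell(D)}=q^{n+1-g}q^{\ell(W-D)}$.
\end{proof}

Shapes with $e_i\nmid d_i$ call for a finer equivalence of divisors. Put $\mathfrak m=\sum_{e_i>1}P_i$, so that $\deg(\mathfrak m)\le2(t_0-g)$. Let $\Gamma$ be the group of divisors with support disjoint from $S$, modulo those of the form $\pdiv(f)$ with $f(P_i)=1$ whenever $e_i>1$. By weak approximation, $\Gamma$ is the ray class group modulo $\mathfrak m$, and it maps onto the divisor class group. For each $n\in\ZZ$, the set $\Gamma_n$ of classes of degree $n$ is a coset of the finite group $\Gamma_0$. The \emph{density} of a subset of $\Gamma_n$ is its size divided by $|\Gamma_0|$.

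\begin{prop}\label{bad}
Let $n\in\ZZ$, let $\bsd$ be a shape, and put $\rho=n+1-g-|\bsd|$. Injectivity and surjectivity of $\Phi_{\bsd}$ on $\cL(G)$ depend only on the class $[G]\in\Gamma_n$. Injectivity fails on a set of density at most $3kq^{\rho}$, and surjectivity fails on a set of density at most $3kq^{-\rho}$.
\end{prop}

\begin{proof}
Write $d_i=a_ie_i+r_i$ with $0\le r_i<e_i$, and put $A=\sum_ia_iP_i$. The kernel of $\Phi_{\bsd}$ on $\cL(G)$ is
$$K(G)=\{y\in\cL(G-A):(y/z_i^{a_i})(P_i)\in H_i\mbox{ for all }i\},$$
where $H_i$ is a fixed subspace of $\FF_{q^{e_i}}$ of codimension $r_i$. If $f$ has no zero or pole in $S$, then $y\mapsto y/f$ maps $\cL(G-A)$ onto $\cL(G+\pdiv(f)-A)$ and divides the $i$th residue by $f(P_i)$. As $r_i=0$ when $e_i=1$, both $\dim K(G)$ and $\ell(G)$ depend only on $[G]$. This proves the first claim.

For each $\lambda\in\prod_i\FF_{q^{e_i}}^*$ choose $f_\lambda\in F$ with $f_\lambda(P_i)=\lambda_i$ for all $i$. For uniformly random $\lambda$, a nonzero residue divided by $\lambda_i$ lies in $H_i$ with probability $\theta_i=(q^{e_i-r_i}-1)/(q^{e_i}-1)$, independently for different $i$. Let $B$ be the random sum of places that includes each $P_i$ independently with probability $1-\theta_i$. Then
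\begin{equation}\label{mix}
\EE_\lambda|K(G+\pdiv(f_\lambda))|=\sum_{y\in\cL(G-A)}\ \prod_{i:\,\nu_{P_i}(y)=a_i}\theta_i=\EE_B\,q^{\ell(G-A-B)}.
\end{equation}
Since $\theta_i+(1-\theta_i)q^{-e_i}=q^{-r_i}$, we also have $\EE_B\,q^{\deg(G-A-B)+1-g}=q^\rho$.

Now average~\eqref{mix} over $[G]\in\Gamma_n$. Adding $\pdiv(f_\lambda)$ permutes $\Gamma_n$, and for fixed $B$ the ordinary class of $G-A-B$ is uniformly distributed among the classes of its degree. Proposition~\ref{mean} shows that the mean of $|K(G)|$ is at most $1+3kq^\rho$ and at most $q^\rho+3k$.

We always have $|K(G)|\ge1$, and $|K(G)|\ge2$ if injectivity fails. Likewise $\ell(G)\ge n+1-g$ gives $|K(G)|\ge q^\rho$, and $|K(G)|\ge2q^\rho$ if surjectivity fails. Both density bounds follow.
\end{proof}

Let $\cE$ be the set of divisors $(k/\deg(Q))Q$ with $Q\notin S$ and $\deg(Q)\mid k$. These positive divisors of degree $k$ will be the increments of our chain.

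\begin{prop}\label{walk}
Let $n_0\in\ZZ$, and for each $j\ge0$ let $X_j\subseteq\Gamma_{n_0+jk}$ have density at most $1/3$. Then there are divisors $G_0,G_1,\ldots$ with supports disjoint from $S$ such that $[G_j]\in\Gamma_{n_0+jk}\setminus X_j$ and $G_{j+1}-G_j\in\cE$ for all $j$.
\end{prop}

\begin{proof}
We use Weil's theorem in the following form (see \cite[Chapter~9]{Ro}). If $\chi$ is a character of $\Gamma$ of finite order that is nontrivial on $\Gamma_0$, then the product of $(1-\chi(Q)z^{\deg(Q)})^{-1}$ over all places $Q$ outside $\mathfrak m$ is a polynomial of degree at most $2g-2+\deg(\mathfrak m)$, whose reciprocal roots have absolute value at most $\sqrt q$.

The set $S$ consists of the places in $\mathfrak m$ and at most $N_1\le(2g+2)q^{k/2}$ rational places. Taking the coefficient of $z^k$ in the logarithm of the product, and discarding these rational places, we obtain
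$$\Big|\sum_{Q\notin S,\ \deg(Q)\mid k}\deg(Q)\chi(Q)^{k/\deg(Q)}\Big|\le(4g+\deg(\mathfrak m))q^{k/2}\le4t_0q^{k/2}\le\tfrac14q^k.$$
On the other hand,
$$\sum_{Q\notin S,\ \deg(Q)\mid k}\deg(Q)\ge N_k-\deg(\mathfrak m)-N_1\ge q^k-(4t_0+2)q^{k/2}\ge\tfrac34q^k.$$
So $\cE$ is nonempty. If $E=(k/\deg(Q))Q$ is drawn from $\cE$ with probability proportional to $\deg(Q)$, then $|\EE\,\chi(E)|\le1/3$.

For $Y\subseteq\Gamma_{n+k}$ let $Y'$ be the set of $[G]\in\Gamma_n$ with $[G+E]\in Y$ for all $E\in\cE$. We claim that if $Y$ has density $\xi\le1/2$, then $Y'$ has density at most $1/9$. Identify all $\Gamma_n$ with $\Gamma_0$ by means of a class $\gamma$ of degree $1$, and extend the characters of $\Gamma_0$ by $\chi(\gamma)=1$. The operator $T\psi([G])=\EE\,\psi([G+E])$ has these characters as eigenfunctions, with eigenvalues $\EE\,\chi(E)$. The function $\psi=1_Y-\xi$ has mean $0$ and mean square $\xi(1-\xi)$. By Parseval's identity, $T\psi$ has mean square at most $\xi(1-\xi)/9$. Since $T\psi=1-\xi$ on $Y'$, the density of $Y'$ is at most $\xi/(9(1-\xi))\le1/9$.

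Fix $J$, and define $Y_J=X_J$ and $Y_j=X_j\cup Y_{j+1}'$ for $j=J-1,\ldots,0$. By induction every $Y_j$ has density at most $1/3+1/9<1/2$. From a class outside $Y_j$, some increment in $\cE$ leads to a class outside $Y_{j+1}$. Thus there are paths of every finite length that avoid the sets $X_j$. As $\Gamma_{n_0}$ and $\cE$ are finite, K\"onig's lemma gives an infinite one. Choose $G_0$ in its first class and add its increments.
\end{proof}

We can now prove the main theorem. Its part (iii) gives extra information when $m$ is small or when only a few coordinates are involved. For $1\le r\le s$ and $n\ge r$ put
$$\kappa(r,n)=\log_q\Big(r(r+1)\binom sr\binom{n-1}{r-1}\Big).$$

\begin{theorem}\label{main}
Let $F$ be a global function field of genus $g$ with full constant field $\FF_q$, let $P_1,\ldots,P_s$ be distinct places of $F$ of degrees $e_1,\ldots,e_s$, and let $c$ and $\Delta$ be given by~\eqref{param}. For every pattern $\sigma$, in particular for $\sigma(i,d)=s(d-1)+i$, there are matrices $C^{(1)},\ldots,C^{(s)}$ over $\FF_q$ with the following properties.
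\begin{enumerate}
\item[{\rm(i)}] The $d$th row of $C^{(i)}$ has length exactly $\sigma(i,d)$.
\item[{\rm(ii)}] They generate a $(g+\Delta,\bse,s)$-sequence, and hence a $(t_0+\Delta,s)$-sequence, in base $q$.
\item[{\rm(iii)}] A shape $\bsd$ with exactly $r\ge1$ nonzero entries is $m$-independent whenever $m\ge|\bsd|+\kappa(r,|\bsd|)+\Delta+c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j\ge0$. For each $r\le s$ let $n_r$ be the largest $n\ge r$ with $n+\kappa(r,n)\le jk-2c$, if there is one. Let $X_j$ be the set of classes $[G]$ of degree $jk+g-1-c$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi_{\bsd_\sigma(jk)}$ is not injective on $\cL(G)$;
\item[(b)] for some $r$ and some $\bsd$ with $r$ nonzero entries and $|\bsd|=n_r$, the map $\Phi_{\bsd}$ is not surjective on $\cL(G)$.
\end{enumerate}
By Proposition~\ref{bad} with $\rho=-c$, case (a) has density at most $3kq^{-c}\le1/6$. In case (b) there are $\binom sr\binom{n_r-1}{r-1}$ shapes for each $r$, and $\rho=jk-c-n_r\ge c+\kappa(r,n_r)$. So case (b) has density at most
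$$\sum_{r\ge1}\frac{3kq^{-c}}{r(r+1)}\le\frac16.$$
Proposition~\ref{walk} with $n_0=g-1-c$ now supplies a $(k,c)$-chain for $\sigma$ that avoids all $X_j$. Theorem~\ref{chain} gives (i) and (ii).

For (iii) put $j=\lfloor m/k\rfloor$. Then $jk-2c\ge|\bsd|+\kappa(r,|\bsd|)$, so $n_r$ exists and $|\bsd|\le n_r$. Increase one nonzero entry of $\bsd$ until the sum is $n_r$. Since (b) fails for $G_j$, the enlarged shape is $m$-independent by Theorem~\ref{chain}, and hence so is $\bsd$.
\end{proof}

As in~\cite{NX}, let $V_q(s)$ be the least genus of a global function field with full constant field $\FF_q$ and at least $s+1$ rational places.

\begin{coro}\label{asymp}
For every $q$, every $s\ge2$ and every pattern there is a digital $(t,s)$-sequence over $\FF_q$ with that pattern and
$$t\le V_q(s)+O(\log s)=O(s),$$
with absolute implied constants. For fixed $q$ and $s\to\infty$ one can also achieve
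$$t\le\Big(\frac{q+1}{q-1}+o(1)\Big)s,\qquad\mbox{and}\qquad t\le\Big(\frac1{\sqrt q-1}+o(1)\Big)s\quad\mbox{if $q$ is a square}.$$
\end{coro}

\begin{proof}
The first statement follows from Theorem~\ref{main} and the bound $V_q(s)=O(s)$ in \cite[Theorem~4]{NX}.

For the others we use Gekeler's results on the Drinfeld modular curves $X_0(M)$~\cite{Ge1,Ge2}. Let $b$ be a prime power and let $M\in\FF_b[x]$ be monic with $\deg(M)\ge3$, $M(0)=0$ and $M(1)\ne0$. Put $\omega(M)=b^{\deg(M)}\prod_{p\mid M}(1+b^{-\deg(p)})$, where $p$ is monic and irreducible. The reduction of $X_0(M)$ modulo $x-1$ is a smooth, absolutely irreducible curve over $\FF_b$ of genus at most $1+\omega(M)/(b^2-1)$, with at least $\omega(M)/(b+1)$ points over $\FF_{b^2}$.

Fix $\eta>0$. We claim that for every large $R$ there is such an $M$ with $R\le\omega(M)\le(1+\eta)R$. List the monic irreducible $p_1,p_2,\ldots$ with $\deg(p_j)\ge2$ and $b^{-\deg(p_j)}\le\eta$. The partial products $\pi_j=\prod_{l\le j}(1+b^{-\deg(p_l)})$ start at $\pi_0=1$, tend to infinity, and grow by factors at most $1+\eta$. Choose $n$ with $(b+1)b^{n-1}\le R<(b+1)b^n$, and then the least $j$ with $(b+1)b^{n-1}\pi_j\ge R$. This $j$ is bounded independently of $R$. For large $R$ we can therefore take $M=x^ap_1\cdots p_j$ of degree $n$ with $a\ge1$.

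For $b=q$ and $R=2(q+1)s$ we get at least $s$ places of degree at most $2$, and $t_0\le1+2(1+\eta)s/(q-1)+s$. For $b=\sqrt q$ and $R=(b+1)s$ we get at least $s$ rational places over $\FF_q$, and $t_0\le1+(1+\eta)s/(b-1)$. In both cases Theorem~\ref{main} applies with $\Delta=O(\log s)$.
\end{proof}

\begin{remark}{\rm
For fixed $q$, the quality parameter of any $(t,s)$-sequence grows at least linearly in $s$~\cite{Sch}. So Corollary~\ref{asymp} has the best possible order in $t$, and by Proposition~\ref{minimal} it has the best possible row lengths. By Theorem~\ref{main}(iii) with $r=1$, each single coordinate of these sequences is moreover a $(t_1,1)$-sequence with $t_1=O(\log s)$. Theorem~\ref{main} is an existence result, and we make no claim about the cost of finding the chain.}
\end{remark}

\begin{remark}{\rm
Several ingredients above come from earlier work. Good divisor classes were selected by counting positive divisors in coding theory, for instance by Vl\u{a}du\c{t}~\cite{Vl}. Expansion of Cayley graphs was deduced from the Riemann hypothesis by Chung~\cite{Ch} for finite fields and, conditionally, by Jao, Miller and Venkatesan~\cite{JMV} for ray class groups of number fields. The spectral control of walks confined to prescribed sets goes back to~\cite{AKS}. An auxiliary place of higher degree appears in the Vandermonde sequences of~\cite{HN2}. In Corollary~\ref{asymp}, the use of places of degree $2$ is due to Xing and Niederreiter~\cite{XN}, and modular curves with closely spaced genera were used in~\cite{EHK}. For asymptotic bounds on $t$ without conditions on the rows, see also~\cite{MN,NO}.}
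\end{remark}

\section{The loss in the quality parameter}\label{sec5}

One would like to have Theorem~\ref{main}(i) and (ii) with $\Delta=0$, at least when a rational place $P_\infty\notin S$ exists. Example~\ref{periodic} is one case where this holds for the cyclic pattern. The next theorem gives another, for every pattern, and it applies to arbitrary digital sequences.

\begin{theorem}\label{spare}
If there is a digital $(t,s+t)$-sequence over $\FF_q$, then for every pattern $\sigma$ there is a digital $(t,s)$-sequence over $\FF_q$ with pattern $\sigma$. In particular, one can take $t=g$ if $F$ has at least $s+g+1$ rational places.
\end{theorem}

\begin{proof}
The last sentence follows from the first and \cite[Theorem~1]{HN}. Fix $n$ and put $n'=\max_i\sigma(i,n)$. By compactness it suffices to find a lower unitriangular $n'\times n'$ matrix whose rows, assigned to the coordinates by $\sigma$, make every $\bsd$ with $|\bsd|\le m-t$ an $m$-independent shape for all $m\le n$.

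Let $M$ be large. On $\FF_q^M$ consider $s+t+1$ lists of linear forms: the truncated rows of each given matrix, and the coordinate forms in reverse order. A \emph{selection} consists of an initial segment of each list. By~\eqref{crit}, a selection of at most $M-t$ forms is independent. Call the first $s$ lists \emph{main} and the other $t+1$ \emph{auxiliary}. Start with a selection of $M-t$ auxiliary forms that has more than $(t+1)n'$ forms from each auxiliary list.

A \emph{step in direction $i$} appends the next form of the $i$th main list. If the selection stays independent, we call the step \emph{free}. Otherwise it has at most $M+1$ forms and, up to scaling, exactly one linear relation. Removing the last form of every auxiliary segment would leave an independent selection, so the relation involves one of these $t+1$ forms. We delete that form. The selection is then independent and has the same span as before the step.

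There can be at most $t$ free steps. Let $i(r)$ be the first component of $\sigma^{-1}(r)$, and run through the directions $i(1),\ldots,i(n')$ a total of $t+1$ times. One of these runs has no free step. Let $\psi_1,\ldots,\psi_{n'}$ be the forms appended in that run. Let $Z_m$ be the common kernel of the main forms selected before the run and the auxiliary forms left after $m$ of its steps. Then $Z_0\subset Z_1\subset\cdots$ and $\dim(Z_m/Z_0)=m$. All $\psi_r$ vanish on $Z_0$, and $\psi_1,\ldots,\psi_m$ are independent on $Z_m$.

Choose $y_m\in Z_m$ with $\psi_m(y_m)=1$ and $\psi_r(y_m)=0$ for $r<m$. Then $y_1,\ldots,y_m$ is a basis of $Z_m/Z_0$, and $(\psi_r(y_m))_{r,m}$ is lower unitriangular. Let $m\le n$ and $|\bsd|\le m-t$. The space $Z_m$ is defined by at most $M-m$ forms. Together with the $\psi_{\sigma(i,j)}$ for $j\le d_i$, these make up a selection of at most $M-t$ forms. So the latter $\psi_{\sigma(i,j)}$ are independent on $Z_m/Z_0$, as required.
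\end{proof}

In general a loss is unavoidable, however the matrices are constructed. For $F=\FF_3(x)$, the construction of~\cite{HN} yields a finite-row $(0,\bse,5)$-sequence with $\bse=(2,1,1,1,2)$. The following result shows that~\eqref{HNbound} cannot be replaced by $s(d-1)+i$ while keeping $u=g$.

\begin{prop}\label{ternary}
For $\bse=(2,1,1,1,2)$, no digital $(0,\bse,5)$-sequence over $\FF_3$ has the cyclic pattern.
\end{prop}

\begin{proof}
Suppose that there is one. View the rows as linear forms on the space $V$ of finitely supported columns. Let $V_m$ consist of the columns supported in the first $m$ positions, and let $V(\bsd)$ be the common kernel of the rows of shape $\bsd$. Then
\begin{equation}\label{zero}
V_{|\bsd|}\cap V(\bsd)=0\quad\mbox{if $d_1$ and $d_5$ are even, or if }\bsd=\bsd_\sigma(m)\mbox{ for some }m.
\end{equation}

\emph{Step 1.} For $\bsa\in\NN_0^3$ consider the line $\Lambda_{\bsa}=V_{|\bsa|+1}\cap V(0,\bsa,0)$ and the plane $\Pi_{\bsa}=V_{|\bsa|+2}\cap V(0,\bsa,0)$. Let $\eps_1,\eps_2,\eps_3$ be the unit vectors in $\NN_0^3$. By~\eqref{zero}, the lines $\Lambda_{\bsa}$ and $\Lambda_{\bsa+\eps_i}$ are distinct, so they are the four lines of $\Pi_{\bsa}$. We identify $V$ with $\FF_3[x]$ so that $V_m$ consists of the polynomials of degree less than $m$ and $\Lambda_{\bsa}$ is spanned by $f_{\bsa}=(x-1)^{a_1}x^{a_2}(x+1)^{a_3}$.

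This is trivial on $V_1$. Assume it done on $V_m$. Call $\bsb$ with $|\bsb|=m-1$ \emph{good} if all four lines of $\Pi_{\bsb}$ are as required. Taking for $x^m$ a generator of $\Lambda_{(0,m,0)}$ with the appropriate sign makes $(0,m-1,0)$ good. Suppose that $\bsa+\eps_i$ is good and $\{i,j,l\}=\{1,2,3\}$. The plane $\Pi_{\bsa+\eps_j}$ is spanned by $\Lambda_{\bsa+\eps_j}$ and $\Lambda_{\bsa+\eps_i+\eps_j}$, so it equals $f_{\bsa+\eps_j}V_2$. The same holds for $l$. These two planes meet in $\Lambda_{\bsa+\eps_j+\eps_l}$, which is therefore as required. Three lines of $\Pi_{\bsa+\eps_j}$ are now correct, hence so is the fourth, and $\bsa+\eps_j$ is good. Thus every $\bsb$ is good, which completes the induction. Comparing codimensions gives $V(0,\bsa,0)=f_{\bsa}\FF_3[x]$.

\emph{Step 2.} The space $K=V(2,0,0,0,0)$ has codimension $2$, and by~\eqref{zero} it contains no $f_{\bsa}$. So for each $j\ge0$ it contains $x^jp_j$ for some monic irreducible quadratic $p_j$. Suppose that $p_j\ne p_{j+1}$. Then $p_j$, $xp_{j+1}$ and the two cubics $xp_{j+1}\pm p_j$ are pairwise coprime. Each of $1$ and $-1$ is a root of one of the cubics. Neither cubic splits, because its product with $x^j$ lies in $K$. Hence each cubic has one of these roots and an irreducible quadratic factor. This gives four monic irreducible quadratics over $\FF_3$, but there are only three. Therefore $K=p\,\FF_3[x]$ for a single $p$. Likewise $V(0,0,0,0,2)=p'\,\FF_3[x]$, and $p'\ne p$ by~\eqref{zero}.

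\emph{Step 3.} Put $w=x^3-x$. Let $\alpha(f)$ be the first row of $C^{(1)}$ applied to $f$, and let $\beta(f)$ be the first row of $C^{(5)}$ applied to $wpf$. These are linear forms on the planes $\FF_3[x]/(p)$ and $\FF_3[x]/(p')$. By~\eqref{zero} for $m=1,\ldots,4$ and $m=6,\ldots,9$, neither form vanishes at any of
$$1,\quad x-1,\quad x^2-x,\quad w.$$
Modulo $x^2+1$ these polynomials represent all four lines. So $p=x^2+\tau x-1$ and $p'=x^2-\tau x-1$ with $\tau=\pm1$. Modulo either of these, they represent the lines spanned by $1$, $x-1$ and $x+1$. Hence $\alpha(x)=\beta(x)=0$. The polynomial $f=(x+\tau)w\in V_5$ satisfies
$$f\equiv-\tau x\pmod p,\qquad f\equiv-wpx\pmod{p'}.$$
So the first rows of all five matrices vanish at $f$, contrary to~\eqref{zero} for $m=5$.
\end{proof}

For other patterns even the value of $t$ may have to increase. The elliptic function field $y^2+y=x^3+x$ over $\FF_2$ has five rational places and so yields a digital $(1,4)$-sequence. The next result therefore also shows that $s+t$ cannot be replaced by $s+t-1$ in Theorem~\ref{spare}.

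\begin{prop}\label{binary}
Let $\sigma$ be a pattern with $s=4$, $\sigma(i,2)\le6$ for $i=2,3,4$, and $\sigma(1,d)=6+d$ for $d\le6$. No digital $(1,4)$-sequence over $\FF_2$ has pattern $\sigma$.
\end{prop}

\begin{proof}
Otherwise the rows of shape $(6,2,2,2)$ form a basis of $\FF_2^{12}$. For $f\in\FF_2^{12}$ let $\bsd(f)$ be the least shape whose rows have $f$ in their span. Put $\mu_i(f)=2-d_i(f)$ for $i=2,3,4$, and $\mu=\mu_2+\mu_3+\mu_4$. We have $\mu_i(f+f')\ge\min(\mu_i(f),\mu_i(f'))$, and over $\FF_2$ this is strict if $\mu_i(f)=\mu_i(f')<2$.

Let the first and last nonzero entries of $f$ be in positions $a\ge7$ and $b$. Then $d_1(f)=b-6$, so $|\bsd(f)|=b-\mu(f)$. The shape $\bsd(f)$ is not $(a-1)$-independent, so $|\bsd(f)|\ge a-1$. Hence
\begin{equation}\label{span}
\mu(f)\le b-a+1.
\end{equation}
Let $f_1,\ldots,f_6$ be the unit vectors in positions $7,\ldots,12$. Each has $\mu(f_j)\le1$. Say that $f_j$ has \emph{type} $i$ if $\mu_i(f_j)=1$, and type $0$ if $\mu(f_j)=0$. If $f_j$ and $f_l$ have the same nonzero type and $j\ne l$, then $\mu(f_j+f_l)\ge4$, so $|j-l|\ge3$. If both have type $0$, then $\mu(f_j+f_l)\ge3$, so $|j-l|\ge2$.

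Suppose that $f_j$ has type $0$, where $2\le j\le5$. Then $f_{j-1}$ and $f_{j+1}$ have distinct nonzero types $i$ and $i'$. The vector $f_j+f_{j+1}$ has positive $\mu_l$ for both $l\ne i'$, so $\mu_i(f_j+f_{j+1})=1$ by~\eqref{span}. Thus $\mu_i(f_{j-1}+f_j+f_{j+1})=2$. By symmetry the same holds for $i'$, which contradicts~\eqref{span}.

So any three consecutive vectors among $f_2,\ldots,f_5$ have the three nonzero types. For $f=f_2+f_3+f_4$ and $f'=f_3+f_4+f_5$, every $\mu_i$ is then positive, and hence equal to $1$ by~\eqref{span}. It follows that $\mu(f_2+f_5)=\mu(f+f')=6$, again contradicting~\eqref{span}.
\end{proof}

\begin{remark}{\rm
Propositions~\ref{ternary} and~\ref{binary} rule out $\Delta=0$, but they do not show that $\Delta$ must be unbounded. We do not know whether~\eqref{Deltasize} can be improved to $O(1)$. For the cyclic pattern, we also do not know whether $t=t_0$ can always be kept when $P_\infty$ exists, since Proposition~\ref{ternary} concerns only the parameter $u$.}
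\end{remark}

\end{document}
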